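# Mesh- and coupling-independent convergence of linear domain decomposition schemes for non-linear fracture flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L$-type domain decomposition schemes MoLDD and ItLDD of Ahmed et al. for compressible flow in a porous medium with a non-linear law in a fracture. The known convergence theorem for ItLDD needs a stabilization that grows with the Robin coefficient or the inverse mesh size, and its rate degenerates accordingly. We prove that a fixed stabilization gives a rate independent of the mesh size, the Robin coefficient and the time step. For a homogeneous fracture we find the exact convergence threshold and worst-case rate. We then treat Forchheimer's law without truncation and without assuming a bounded flux. Both schemes converge at a mesh-independent rate for data of any size: in two dimensions uniformly in the Robin coefficient, and in three dimensions for a convex homogeneous fracture with sources in $L^r$, $r>2$. For $r=2$, no mesh-independent parameters exist.

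## 1. Introduction

Flow in a fracture is often too fast for Darcy's law, even when that law is accurate in the surrounding rock. Reduced models represent the fracture as an interface that carries its own non-linear flow equation [9, 13]. After discretization and elimination of the rock unknowns, each time step is a non-linear problem on the fracture. It contains a non-local Robin-to-Neumann operator.

Ahmed, Fumagalli, Budiša, Keilegavlen, Nordbotten and Radu [1] proposed two solvers for this problem, based on the $L$-scheme [12, 15]. The monolithic scheme, MoLDD, linearizes the flow law with a parameter $L_u$. The iterative scheme, ItLDD, also lags the non-local operator and adds a second parameter $L_p$. It needs only one solve per subdomain and iteration.

Let $\alpha$ be the Robin coefficient, $h$ the mesh size and $\tau$ the time step. ItLDD is shown to converge if $L_p\ge\alpha$, or if $L_p\gtrsim h^{-1}$ when $\alpha=\infty$ [1, Thm. 6.1, Lemma 6.2]. The choice $L_p=0$ is covered if $\tau\le\alpha^{-1}$ or $\tau\lesssim h$, respectively [1, Prop. 6.3]. The factor obtained for the squared pressure error, $\tau L_p/(2+\tau L_p)$, tends to one as $L_p$ grows. The experiments in [1] suggest that the bound on $L_p$ is too strict.

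The theory in [1] also needs a Lipschitz law, so it covers Forchheimer's law only if the flux is assumed bounded. This difficulty persists in later work on related schemes without fractures. Sayah [17] proves convergence with a stabilization of order at least $h^{-d}$ in dimension $d$. Portero, Arrarás, Gaspar and Radu [16] assume a uniform $L^\infty$ bound on all iterates.

Our first contribution concerns Lipschitz laws. Theorem 5.4 gives a contraction factor for ItLDD. For a homogeneous fracture and the best MoLDD value of $L_u$, this factor is attained by a linear law. Theorem 5.5 shows that a fixed $L_p$ makes the factor **independent of $h$, $\alpha$ and $\tau$**. It also shows that $L_p=0$ works below a time step independent of $h$ and $\alpha$. By Corollary 5.6, the true threshold for $2L_p+\tau^{-1}$ has the order
$$\min\{\alpha,\ h^{-1},\ \Lambda\}$$
once this quantity is large, where $\Lambda$ is the resistivity of the stabilized fracture. The first two scales are those of [1]. The third remains bounded as $h\to0$ and $\alpha\to\infty$.

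Our second contribution removes the bounded-flux assumption for both schemes (Theorem 6.1). In three dimensions we prove an $L^\infty$ bound on all iterates, under additional hypotheses and with constants that may depend on $\alpha$. Proposition 6.6 shows that some additional hypothesis is unavoidable there.

Several ideas come from earlier work. For linear flow, the dominance of the fracture operator over the subdomain operators was used to design solvers by Amir, Kern, Martin and Roberts [2]; see also [7]. The factor $q$ below is the classical one for forward–backward splitting [18]. The weights in Lemma 5.3 are in the spirit of the quadratic constraints of [11]. Section 6 uses the interpolation argument of Meyers and Gröger [6, 14], Koshelev's idea of estimating an iteration in a stronger norm [10], and a logarithmic inequality of Brezis–Gallouet type [3].

Sections 2–4 recall the model, its discretization and the schemes. Section 5 treats Lipschitz laws, Section 6 treats Forchheimer's law, and Section 7 concludes.

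## 2. Model problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be cut into two Lipschitz polytopes $\Omega_1,\Omega_2$ by a flat fracture $\gamma$, which is a segment or a Lipschitz polygon. Let $\Gamma_i=\partial\Omega_i\setminus\gamma$, and let $n_i$ be the outer normal of $\Omega_i$. We denote the flux and pressure in the fracture by $u$ and $\lambda$. On $(0,T)$,
$$
\begin{aligned}
&K_i^{-1}u_i+\nabla p_i=0, &&\partial_tp_i+\operatorname{div}u_i=f_i &&\text{in }\Omega_i,\\
&\xi(u)+K_\gamma^{-1}u+\nabla\lambda=0,\quad &&\partial_t\lambda+\operatorname{div}u=f_\gamma+u_1\cdot n_1+u_2\cdot n_2\quad &&\text{in }\gamma .
\end{aligned}
$$
The transmission condition is $\alpha^{-1}u_i\cdot n_i=p_i-\lambda$ on $\gamma$. We impose $p_i=0$ on $\Gamma_i$ and $\lambda=0$ on $\partial\gamma$. Derivatives on $\gamma$ are tangential.

### 2.1. Assumptions on the data

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\gamma)$, and $\|\cdot\|_r$ for the norm of $L^r(\gamma)$. A set as subscript indicates $L^2$ on that set. We assume (A2), (A3), and one of (A1), (A1′).

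- **(A1)** $\xi$ is $C^1$, with symmetric Jacobian satisfying $\xi_mI\le\xi'\le L_\xi I$, where $0\le\xi_m<L_\xi$.
- **(A1′)** $\xi(u)=\beta|u|u$ with $\beta>0$.
- **(A2)** The permeabilities are measurable and symmetric, with $c_KI\le K_i^{-1}\le C_KI$ and $c_\gamma I\le K_\gamma^{-1}\le C_\gamma I$ for positive constants.
- **(A3)** $\alpha\in(0,\infty]$, and the sources and initial pressures are square integrable.

We call the fracture *homogeneous* if $C_\gamma=c_\gamma$, that is, $K_\gamma^{-1}=c_\gamma I$.

## 3. The domain decomposition formulation

### 3.1. Discretization in space and time

We use shape-regular simplicial meshes of $\Omega_i$ and $\gamma$. Each subdomain face on $\gamma$ lies in a fracture element of comparable diameter. The local size of the fracture mesh is $h_\gamma$, its minimum is $h_{\min}$, and $h$ is the largest element diameter.

Let $V_i$ and $V$ be the lowest-order Raviart–Thomas spaces on $\Omega_i$ and $\gamma$, and let $M_i$ and $M$ be the piecewise constants. We denote the Raviart–Thomas interpolant by $\Pi$ and the $L^2$ projection onto $M$ by $Q$. We consider the $n$th backward Euler step, of length $\tau$.

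### 3.2. Reduction into an interface problem

Eliminating the subdomain pressure gives the form
$$A_i(u,v)=(K_i^{-1}u,v)_{\Omega_i}+\alpha^{-1}(u\cdot n_i,v\cdot n_i)+\tau(\operatorname{div}u,\operatorname{div}v)_{\Omega_i}.$$
Put $\tilde f_i=f_i^n+p_i^{n-1}/\tau$. For $\mu\in M$, define $u_i^*(\mu),\bar u_i\in V_i$ by
$$A_i(u_i^*(\mu),v)=-(\mu,v\cdot n_i),\qquad A_i(\bar u_i,v)=\tau(\tilde f_i,\operatorname{div}v)_{\Omega_i}\qquad\forall v\in V_i. \tag{3.1}$$
The Robin-to-Neumann operator $S\mu=-\sum_iQ(u_i^*(\mu)\cdot n_i)$ is symmetric on $M$, and
$$(S\mu,\mu)=\sum_iA_i(u_i^*(\mu),u_i^*(\mu))=\sum_i\sup_{v\in V_i}\frac{(\mu,v\cdot n_i)^2}{A_i(v,v)}. \tag{3.2}$$

Set $f=Q(f_\gamma^n+\sum_i\bar u_i\cdot n_i)+\lambda^{n-1}/\tau$. The reduced scheme of [1] seeks $(u,\lambda)\in V\times M$ such that
$$(\xi(u)+K_\gamma^{-1}u,v)-(\operatorname{div}v,\lambda)=0\quad\forall v\in V,\qquad \operatorname{div}u+(\tau^{-1}+S)\lambda=f. \tag{3.3}$$
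Write $\xi=\nabla\Phi$ with $\Phi$ convex and $\Phi(0)=0$. Problem (3.3) has a unique solution, because it is the optimality system of the strongly convex functional
$$J(v)=\int_\gamma\Phi(v)+\tfrac12(K_\gamma^{-1}v,v)+\tfrac12\big((\tau^{-1}+S)^{-1}(f-\operatorname{div}v),\,f-\operatorname{div}v\big). \tag{3.4}$$

## 4. The L-type domain decomposition (LDD) schemes

For $L_u\ge0$, let $A(u,v)=(K_\gamma^{-1}u,v)+L_u(u,v)$, with norm $\|\cdot\|_A$.

**Algorithm 4.1** (MoLDD and ItLDD [1]). Take $\mathcal L=S$ for MoLDD, and $\mathcal L=L_pI$ with $L_p\ge0$ for ItLDD. Given $(u^0,\lambda^0)$, compute $(u^k,\lambda^k)\in V\times M$, $k\ge1$, from
$$
\begin{aligned}
A(u^k,v)-(\operatorname{div}v,\lambda^k)&=(L_uu^{k-1}-\xi(u^{k-1}),v)\qquad\forall v\in V,\\
\operatorname{div}u^k+(\tau^{-1}+\mathcal L)\lambda^k&=f+(\mathcal L-S)\lambda^{k-1}.
\end{aligned}\tag{4.1}
$$

From now on, superscripts count iterations. Under (A1) we set
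$$q=\frac{\max\{|L_u-\xi_m|,\,|L_u-L_\xi|\}}{L_u+c_\gamma},\qquad \Lambda=L_u+C_\gamma .$$
We assume $2L_u>L_\xi-c_\gamma$, which is equivalent to $q<1$. The map $v\mapsto L_uv-\xi(v)$ has Lipschitz constant at most $q(L_u+c_\gamma)$. The factor $q$ is smallest at $L_u=\bar\xi:=(\xi_m+L_\xi)/2$.

## 5. Analysis for Lipschitz laws

In this section, constants depend only on the geometry, the mesh regularity, $c_K$ and $C_K$. Inequalities between operators on $M$ refer to their quadratic forms.

### 5.1. Analysis of the DD operator

For $\mu\in M$, define $g_\mu\in V$ by $A(g_\mu,v)=(\operatorname{div}v,\mu)$ for all $v\in V$. Put
$$\mathcal H\mu=\operatorname{div}g_\mu,\qquad |\mu|_1=\sup_{v\in V}\frac{(\operatorname{div}v,\mu)}{\|v\|}.$$
Then $\mathcal H$ is symmetric, and
$$(\mathcal H\mu,\mu)=\|g_\mu\|_A^2\ge\Lambda^{-1}|\mu|_1^2, \tag{5.1}$$
with equality for a homogeneous fracture.

**Lemma 5.1** (Discrete $H^1$ norm). *There is a linear map $\mu\mapsto\mu_c$ from $M$ to the piecewise linear functions in $H_0^1(\gamma)$ such that*
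$$\|\mu_c\|\lesssim\|\mu\|,\qquad \|\nabla\mu_c\|+\|h_\gamma^{-1}(\mu-\mu_c)\|\lesssim|\mu|_1 .$$
*Moreover, $\|\mu\|\le C_P|\mu|_1$, and $|Q\eta|_1\le\|\nabla\eta\|$ for $\eta\in H_0^1(\gamma)$.*

*Proof.* Let $\mu_c$ be the nodal average of $\mu$, set to zero on $\partial\gamma$. The standard averaging estimates [8] give the stated bounds with $|\mu|_1$ replaced by
$$j=\Big(\sum_eh_e^{-1}\|[\mu]\|_e^2\Big)^{1/2}.$$
Here $e$ runs over all faces of the fracture mesh, including boundary faces, and $h_e$ is the local mesh size. The field $v\in V$ with normal components $h_e^{-1}[\mu]$ satisfies $(\operatorname{div}v,\mu)=j^2$ and $\|v\|\lesssim j$. Hence $j\lesssim|\mu|_1$.

Poincaré's inequality for $\mu_c$ gives $C_P$. The last claim follows from $(\operatorname{div}v,Q\eta)=-(v,\nabla\eta)$. ∎

**Lemma 5.2** (Properties of the DD operator). *If $\varphi_i\in H^1(\Omega_i)$ vanishes on $\Gamma_i$, $i=1,2$, then*
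$$(S\mu,\mu)\lesssim\sum_i\Big(\|\nabla\varphi_i\|_{\Omega_i}^2+\tau^{-1}\|\varphi_i\|_{\Omega_i}^2+\|h_\gamma^{-1/2}(\mu-\varphi_i)\|^2\Big). \tag{5.2}$$
*There is $C_1\ge1$ such that $0\le S\le\min\{2\alpha,C_1/h_{\min}\}$ and*
$$(S\mu,\mu)\le C_1\big(\delta|\mu|_1^2+(\delta^{-1}+\delta/\tau)\|\mu\|^2\big),\qquad 0<\delta\le1. \tag{5.3}$$
*With $\sigma:=2C_1^2(1+\Lambda)$, it follows that*
$$S\le\tfrac t2(\mathcal H+\tau^{-1})+\sigma/t,\qquad 0<t\le1. \tag{5.4}$$

*Proof.* Green's formula gives
$$(\mu,v\cdot n_i)=(\nabla\varphi_i,v)_{\Omega_i}+(\varphi_i,\operatorname{div}v)_{\Omega_i}+(\mu-\varphi_i,v\cdot n_i).$$
Together with $\|h_\gamma^{1/2}v\cdot n_i\|\lesssim\|v\|_{\Omega_i}$ and (3.2), this proves (5.2). Taking $\varphi_i=0$ gives $S\lesssim h_{\min}^{-1}$. The bound $S\le2\alpha$ is immediate from (3.2).

Extend $\mu_c$ by zero to $\partial\Omega_i$. In a chart where $\Omega_i=\{x_d>\phi(x')\}$, consider
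$$\mu_c(x',\phi(x'))\,\big(1-(x_d-\phi(x'))/\delta\big)_+ .$$
Gluing these functions with a fixed partition of unity gives an extension $\varphi_i$ with
$$\|\varphi_i\|_{\Omega_i}^2\lesssim\delta\|\mu_c\|^2,\qquad \|\nabla\varphi_i\|_{\Omega_i}^2\lesssim\delta\|\nabla\mu_c\|^2+\delta^{-1}\|\mu_c\|^2 .$$
By Lemma 5.1 and the Cauchy–Schwarz inequality,
$$\|h_\gamma^{-1/2}(\mu-\mu_c)\|^2\lesssim\|\mu\|\,|\mu|_1\le\delta|\mu|_1^2+\delta^{-1}\|\mu\|^2 .$$
Thus (5.2) implies (5.3). For (5.4), take $\delta=t/(2C_1(1+\Lambda))$ and use (5.1). ∎

### 5.2. Convergence of the ItLDD scheme

For $\rho\ge q$, define
$$N_\rho=\tau^{-1}+\mathcal L+\frac{\rho}{\rho+q}\mathcal H,\qquad E_\rho(e,\varepsilon)^2=\frac q\rho\|e\|_A^2+(N_\rho\varepsilon,\varepsilon).$$
The operator $\rho N_\rho$ is continuous, strictly increasing and unbounded in $\rho$. Let $\rho_*$ be the smallest $\rho\ge q$ such that
$$-\rho N_\rho\le\mathcal L-S\le\rho N_\rho. \tag{5.5}$$

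**Lemma 5.3** (One-step estimate). *Let $\rho\ge q$ satisfy (5.5). Let $w\in L^2(\gamma)^{d-1}$ and $\varepsilon^-\in M$, and let $(e,\varepsilon)\in V\times M$ solve*
$$A(e,v)-(\operatorname{div}v,\varepsilon)=(w,v)\quad\forall v\in V,\qquad \operatorname{div}e+(\tau^{-1}+\mathcal L)\varepsilon=(\mathcal L-S)\varepsilon^- .$$
*Then*
$$E_\rho(e,\varepsilon)^2\le\frac\rho q\,\frac{\|w\|^2}{L_u+c_\gamma}+\rho^2(N_\rho\varepsilon^-,\varepsilon^-).$$

*Proof.* Let $\theta=q/\rho\in(0,1]$ and $g=g_\varepsilon$. Expanding the squares gives the identity
$$\theta\|e\|_A^2+\frac{2\|g\|_A^2}{1+\theta}+\frac{1-\theta^2}{\theta}\Big\|e-\frac g{1+\theta}\Big\|_A^2=2A(e,g)+\frac1\theta\|e-g\|_A^2 .$$
The first equation gives $\|e-g\|_A^2\le\|w\|^2/(L_u+c_\gamma)$. The second gives
$$A(e,g)=(\operatorname{div}e,\varepsilon)=-((\tau^{-1}+\mathcal L)\varepsilon,\varepsilon)+((\mathcal L-S)\varepsilon^-,\varepsilon).$$
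Since $\|g\|_A^2=(\mathcal H\varepsilon,\varepsilon)$, we obtain
$$\theta\|e\|_A^2+2(N_\rho\varepsilon,\varepsilon)\le\frac{\|w\|^2}{\theta(L_u+c_\gamma)}+2((\mathcal L-S)\varepsilon^-,\varepsilon).$$
By (5.5) and Young's inequality, the last term is at most $\rho^2(N_\rho\varepsilon^-,\varepsilon^-)+(N_\rho\varepsilon,\varepsilon)$. ∎

**Theorem 5.4** (Exact contraction). *Assume (A1). For every $\rho\ge\rho_*$, one step of Algorithm 4.1 has Lipschitz constant at most $\rho$ in the norm $E_\rho$. For MoLDD, $\rho_*=q$. For ItLDD, $\rho_*<1$ if and only if*
$$S<2L_p+\tau^{-1}+\frac{\mathcal H}{1+q}. \tag{5.6}$$
*For ItLDD on a homogeneous fracture, these results are sharp:*

1. *If $L_u\ge\bar\xi$ and (5.6) fails, then for the law $\xi(u)=\xi_mu$ the iteration does not converge from some initial guess.*
2. *If $L_u=\bar\xi$, the iteration has spectral radius $\rho_*$ for one of the laws $\xi_mu$ and $L_\xi u$.*

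*Proof.* Let $(e^-,\varepsilon^-)$ be the difference of two inputs. The difference of the outputs satisfies Lemma 5.3 with
$$\|w\|^2/(L_u+c_\gamma)\le q^2\|e^-\|_A^2 .$$
Hence $E_\rho(e,\varepsilon)\le\rho E_\rho(e^-,\varepsilon^-)$. For MoLDD, (5.5) always holds. For ItLDD, $\rho_*<1$ exactly when both inequalities in (5.5) are strict at $\rho=1$. The upper one always is, and the lower one is (5.6).

For sharpness, consider a linear law with $L_uv-\xi(v)=\chi q(L_u+c_\gamma)v$, where $\chi=\pm1$. Suppose that
$$(L_p-S)\mu=-\chi\rho N_\rho\mu\quad\text{for some }\mu\ne0. \tag{5.7}$$
Substitution in (4.1) shows that $\big(\frac{\rho}{\rho+q}g_\mu,\mu\big)$ is an eigenvector of the error iteration, with eigenvalue $-\chi\rho$.

In case 1, the law $\xi_mu$ has $\chi=1$. The least eigenvalue of $\rho N_\rho+L_p-S$ is non-positive at $\rho=1$ and tends to infinity with $\rho$. So (5.7) holds for some $\rho\ge1$.

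In case 2, the two laws give both signs of $\chi$. If $\rho_*>q$, minimality of $\rho_*$ gives (5.7) at $\rho=\rho_*$ for one sign. If $\rho_*=q$, a constant flux with zero pressure is an eigenvector with eigenvalue $\chi q$. ∎

The term $\mathcal H$ in (5.6) is absent from the conditions of [1]. By (5.4), it absorbs $S$ up to a constant independent of $h$ and $\alpha$.

**Theorem 5.5** (Parameter-robust convergence of ItLDD). *Assume (A1), and let*
$$\sigma_*=\min\{2\alpha,\ C_1/h_{\min},\ 2\sigma\}.$$

1. *ItLDD converges linearly from every initial guess if $2L_p+\tau^{-1}>\sigma_*$.*
2. *If $L_p\ge\sigma_*$, then*
$$\rho_*\le\max\Big\{q,\ \frac12,\ \frac{L_p}{L_p+\tau^{-1}+(2C_P^2\Lambda)^{-1}}\Big\}.$$
*In particular, for $L_p=2\sigma$ the rate is bounded away from one uniformly in $h$, $\alpha\in(0,\infty]$ and $\tau>0$.*
3. *If $L_p=0$ and $2\sigma\tau<1$, then $\rho_*\le\max\{q,\sqrt{2\sigma\tau}\}$. Thus, for $\tau\le q^2/(2\sigma)$, ItLDD with $L_p=0$ has the same factor $q$ as MoLDD, for all $h$ and $\alpha$.*

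*Proof.* Note that $N_\rho\ge\tau^{-1}+L_p+\mathcal H/2$. By Lemma 5.2, either $S\le\sigma_*$ or $\sigma_*=2\sigma$.

1. If $S\le\sigma_*$, then (5.6) is clear. Otherwise $\sigma<L_p+(2\tau)^{-1}$, and (5.6) follows from (5.4) with $t=1$.

2. Let $\rho$ be the stated bound. Either $S\le L_p$, or (5.4) with $t=1/2$ gives $S-L_p\le\frac14(\mathcal H+\tau^{-1})$. In both cases $S-L_p\le\rho N_\rho$. Since $\mathcal H\ge(C_P^2\Lambda)^{-1}$, we also have $L_p-S\le L_p\le\rho N_\rho$.

3. Let $\rho$ be the stated bound, so that $\sigma/\rho\le\rho/(2\tau)$. Then (5.4) with $t=\rho$ gives $0\le S\le\rho N_\rho$. ∎

**Corollary 5.6** (Optimal ItLDD convergence rate). *Let the fracture be homogeneous, the meshes quasi-uniform, $\tau\le T$ and $L_u=\bar\xi$. Put $m=\min\{\alpha,h^{-1},\Lambda\}$. There are constants $m_0,c,C>0$ such that, for $m\ge m_0$, convergence for all laws in (A1) holds if $2L_p+\tau^{-1}\ge Cm$ and fails if $2L_p+\tau^{-1}\le cm$. Moreover, with constants that may also depend on $T$,*
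$$\sup_{L_p\ge0}\,(1-\rho_*)\asymp\min\Big\{1-q,\ \frac1{1+\tau m}\Big\}. \tag{5.8}$$

*Proof.* Take $m_0\ge1$, so that $\sigma_*\lesssim m$. Theorem 5.5 gives sufficiency and, with $L_p=\sigma_*$, the lower bound in (5.8).

Fix a smooth divergence-free field supported in the unit ball of $\mathbb R^d$, whose normal trace on the hyperplane through the origin parallel to $\gamma$ is not zero. Rescale it to a ball of radius $\ell=\kappa/m$ around a fixed point of $\gamma$. Here $\kappa$ is a large constant, and $m_0$ is chosen afterwards so that $\ell$ is small. Call the rescaled field $z$, and set
$$\eta=z\cdot n_1\in H^1_0(\gamma),\qquad \mu=Q\eta,\qquad v=\Pi z\in V_1 .$$
Since $\ell\ge\kappa h$, we have $\|\mu\|^2\asymp\|\eta\|^2\asymp\ell^{d-1}$. Also $\operatorname{div}v=0$, $(\mu,v\cdot n_1)=\|\mu\|^2$ and
$$A_1(v,v)\lesssim\ell^d+\alpha^{-1}\ell^{d-1}\lesssim\ell^d .$$
Hence (3.2) gives $(S\mu,\mu)\gtrsim\ell^{-1}\|\mu\|^2$. On the other hand, Lemma 5.1 and $\ell\Lambda\ge\kappa$ give
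$$(\mathcal H\mu,\mu)\le\Lambda^{-1}\|\nabla\eta\|^2\lesssim(\kappa\ell)^{-1}\|\mu\|^2 .$$
For large $\kappa$ we obtain $((S-\mathcal H)\mu,\mu)\ge cm\|\mu\|^2$. So (5.6) requires $2L_p+\tau^{-1}>cm$, and Theorem 5.4 proves necessity.

Finally, suppose $\rho_*<1$. Let $\mu_0=Q\eta_0$, where $\eta_0\in C_c^\infty(\gamma)$ is fixed and has integral one. Then $\|\mu_0\|\gtrsim1$ and $|\mu_0|_1\lesssim1$. Test the upper inequality in (5.5) with $\mu_0$, and use (5.3) with $\delta=1$. This gives
$$(1-\rho_*)L_p\lesssim\tau^{-1}. \tag{5.9}$$
If $\tau m\ge2/c$, then $L_p\ge cm/4$, and so $1-\rho_*\lesssim(\tau m)^{-1}$. Otherwise $(1+\tau m)^{-1}\gtrsim1$. Together with $\rho_*\ge q$, this proves (5.8). ∎

By (5.9), the choices $L_p=\alpha$ and $L_p\asymp h^{-1}$ do make the rate degenerate as $\alpha\to\infty$ or $h\to0$ at fixed $\tau$.

## 6. Analysis for Forchheimer's law

We now assume (A1′) and fix $\tau$. Write $L=L_u$, and take $L_p=2\sigma$ in ItLDD. For $\mu\in M$, let
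$$\|\mu\|_*=\sup_{\nu\in M}\frac{(\mu,\nu)}{(\|\nu\|^2+(S\nu,\nu))^{1/2}} .$$
For $d=3$, let $X_r$ be the space of fields in $W^{1,r}(\gamma)^2$ with zero tangential trace.

**Theorem 6.1** (Convergence without a flux bound). *Let $B>0$ be arbitrary, and assume one of the following.*

**(a)** *$d=2$, and $\|f\|_*+\|u^0\|_{32}+|\lambda^0|_1\le B$.*

**(b)** *$d=3$, $\alpha<\infty$, the fracture is convex and homogeneous, and the meshes are quasi-uniform. For some $r>2$ and $v^0\in X_r$,*
$$\|f\|_r+|\lambda^0|_1+\|v^0\|_{W^{1,r}}+h^{-1}\|u^0-v^0\|\le B .$$

*Then there are $L_0,c,C>0$ such that, for all $L\ge L_0$, both MoLDD and ItLDD satisfy*
$$\|u^k-u\|+|\lambda^k-\lambda|_1\le CL\,(1-c/L)^k,\qquad k\ge0. \tag{6.1}$$
*The constants are independent of the mesh size. In case (a) they are also independent of $\alpha\in(0,\infty]$. In case (b), $\sup_k\|u^k\|_\infty\le CL^{3/4}$.*

**Remark 6.2** (On the data). The zero initial guess is admissible in both cases. By (3.1),
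$$|(\bar u_i\cdot n_i,\nu)|=\tau|(\tilde f_i,\operatorname{div}u_i^*(\nu))_{\Omega_i}|\le\tau^{1/2}\|\tilde f_i\|_{\Omega_i}(S\nu,\nu)^{1/2}.$$
So $\|f\|_*$ is bounded by the $L^2$ norms of the sources and previous pressures, uniformly in $h$ and $\alpha$. In case (b) with $r\le4$, Lemma 6.4 shows that it suffices to bound $f_\gamma^n$ and $\lambda^{n-1}$ in $L^r(\gamma)$, and $\tilde f_i$ in $L^2(\Omega_i)$.

In the proofs, constants may also depend on $\tau,\beta,c_\gamma,C_\gamma,B$, and for $d=3$ on $\alpha$ and $r$. They never depend on $L$, which is taken large. We use Section 5 with $\xi_m=0$ and $L_\xi=L$, so that $q=L/(L+c_\gamma)$ and $L_p\asymp L$. Set
$$\rho=q\ \text{ for MoLDD},\qquad \rho=\max\{q,\ L_p/(L_p+\tau^{-1})\}\ \text{ for ItLDD}.$$
By Theorem 5.5, condition (5.5) holds for large $L$. Furthermore $1-\rho\asymp L^{-1}$, and $E:=E_\rho$ satisfies
$$E(e,\varepsilon)^2\asymp L\|e\|^2+((1+\mathcal L)\varepsilon,\varepsilon)+L^{-1}|\varepsilon|_1^2. \tag{6.2}$$

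### 6.1. Convergence in two dimensions

Here $V$ consists of the continuous piecewise linear functions on the segment $\gamma$.

**Lemma 6.3** (An embedding uniform in $\alpha$). *If $v\in V$ has mean zero and $2\le r<\infty$, then $\|v\|_r\le C_r\|v'\|_*$.*

*Proof.* Let $\psi\in L^{r'}(\gamma)$ have mean zero, and let $\Psi\in W_0^{1,r'}(\gamma)$ be its primitive. Then $(v,\psi)=-(v',Q\Psi)$.

The zero extension of $\Psi$ lies in $W^{1,r'}(\partial\Omega_i)\subset H^{1/2}(\partial\Omega_i)$. It therefore has an extension $\varphi_i$ with $\|\varphi_i\|_{H^1(\Omega_i)}\lesssim\|\psi\|_{r'}$. On each element, $|\Psi-Q\Psi|$ is at most the integral of $|\psi|$ over that element. Hence $\|h_\gamma^{-1/2}(\Psi-Q\Psi)\|\le\|\psi\|_1$.

Now (5.2) gives $\|Q\Psi\|^2+(SQ\Psi,Q\Psi)\lesssim\|\psi\|_{r'}^2$, and the claim follows by duality. ∎

*Proof of Theorem 6.1(a).* Testing (3.3) with $(u,\lambda)$ gives $\|u\|^2+\|\lambda\|^2+(S\lambda,\lambda)\lesssim1$. Since $\|S\mu\|_*\le(S\mu,\mu)^{1/2}$, we get $\|u'\|_*\lesssim1$. Lemma 6.3 gives $\|u\|_{32}\lesssim1$, and then $|\lambda|_1\lesssim\|u\|+\|u\|_4^2\lesssim1$.

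Let $e^k=u^k-u$, $\varepsilon^k=\lambda^k-\lambda$ and $E_k=E(e^k,\varepsilon^k)$. By (6.2) and (5.3), $E_0\le C_0L^{1/2}$ for some constant $C_0>0$.

For $k\ge1$, the mass equation gives $(e^k)'=\mu_1+\mu_2$, where
$$
\begin{aligned}
\mu_1&=L_p\varepsilon^{k-1}-(\tau^{-1}+L_p)\varepsilon^k, &\mu_2&=-S\varepsilon^{k-1} &&\text{for ItLDD},\\
\mu_1&=-\tau^{-1}\varepsilon^k, &\mu_2&=-S\varepsilon^k &&\text{for MoLDD}.
\end{aligned}
$$
Put $\bar E=E_k+E_{k-1}$. By (5.5), $S\le2N_\rho$. Thus $\|\mu_1\|\lesssim L^{1/2}\bar E$ and $\|\mu_2\|_*\lesssim\bar E$.

Let $v_2$ be the mean-zero primitive of $\mu_2$, and let $v_1=e^k-v_2$. Lemma 6.3 gives $\|v_2\|_{32}\lesssim\bar E$, so $\|v_1\|\lesssim\bar E$. Using $\|v_1\|_\infty^2\lesssim\|v_1\|^2+\|v_1\|\|\mu_1\|$, we obtain
$$\|e^k\|_{32}\lesssim L^{1/4}(E_k+E_{k-1}). \tag{6.3}$$

Let $\tilde\rho=(1+\rho)/2$. We prove $E_k\le C_0L^{1/2}\tilde\rho^{\,k}$ by induction. Suppose this holds up to index $k$. Then $\|e^k\|_{32}\lesssim L^{3/4}\tilde\rho^{\,k}$, by (6.3) or, for $k=0$, by hypothesis.

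Write $\xi(u^k)-\xi(u)=De^k$, with $0\le D\le2\beta(|u|+|e^k|)$. Then $\|D\|_{32}\lesssim L^{3/4}$, and therefore
$$\|(D-L)_+\|_4\le L^{-7}\|D\|_{32}^8\lesssim L^{-1}.$$
Since $|L-D|\le L+(D-L)_+$, the function $w=(L-D)e^k$ satisfies
$$\|w\|\le L\|e^k\|+CL^{-1/4}\tilde\rho^{\,k}.$$
Lemma 5.3 and the triangle inequality yield
$$E_{k+1}\le\rho E_k+CL^{-3/4}\tilde\rho^{\,k},$$
with $C$ independent of $k$. As $(\tilde\rho-\rho)C_0L^{1/2}\asymp L^{-1/2}$, the induction closes for large $L$. Estimate (6.1) follows from (6.2). ∎

### 6.2. Convergence in three dimensions

The mass equation does not control the divergence-free part of the flux, which is now a large subspace. We bound this part by comparison with an iteration in $X_r$. The hypotheses of case (b) hold throughout this subsection.

**Lemma 6.4** (Pressure estimates). *For $2\le r\le4$ and $\mu\in M$,*
$$\|\mu\|_r\lesssim\|\mu\|^{2/r}|\mu|_1^{1-2/r},\qquad \|S\mu\|_r\lesssim\|\mu\|_r,\qquad \|\bar u_i\cdot n_i\|_4\lesssim\|\tilde f_i\|_{\Omega_i}.$$

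*Proof.* Apply the Gagliardo–Nirenberg inequality to $\mu_c$, and the inverse inequality $\|\mu-\mu_c\|_r\lesssim h^{2/r-1}\|\mu-\mu_c\|$ to the remainder. Lemma 5.1 then gives the first estimate.

Let $u_i=u_i^*(\mu)$, $p=-\tau\operatorname{div}u_i$ and $\pi=\mu+\alpha^{-1}u_i\cdot n_i$. By (3.1),
$$(K_i^{-1}u_i,v)_{\Omega_i}-(p,\operatorname{div}v)_{\Omega_i}=-(\pi,v\cdot n_i)\qquad\forall v\in V_i .$$
Test with the basis function of a face, and let $\omega$ be its support. This bounds the jump of $p$ on an interior face, and $|\pi-p|$ on a face in $\gamma$, by $Ch^{-1/2}\|u_i\|_\omega$.

Consequently the nodal average $p_c$ of $p$ satisfies $\|p_c\|_{H^1(\Omega_i)}\lesssim\|p\|_{\Omega_i}+\|u_i\|_{\Omega_i}$. Summing over the faces $F\subset\gamma$, with vertex patches $\omega_F$, we also get
$$\|\pi-p_c\|_4^4\lesssim\sum_F\|u_i\|_{\omega_F}^4\lesssim\|u_i\|_{\Omega_i}^4 .$$
The trace embedding $H^1(\Omega_i)\to L^4(\gamma)$ and (3.2) give
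$$\|\pi\|_4\lesssim\|p\|_{\Omega_i}+\|u_i\|_{\Omega_i}\lesssim(S\mu,\mu)^{1/2}\lesssim\|\mu\| .$$
Since $u_i\cdot n_i=\alpha(\pi-\mu)$, the second estimate follows. For the third, repeat the argument with $u_i=\bar u_i$, $\mu=0$, and $p$ the projection of $\tau(\tilde f_i-\operatorname{div}\bar u_i)$ onto $M_i$. ∎

We use the following regularity result [5, §4.4]. On a convex polygon there is $r_0>2$ such that the Dirichlet and Neumann problems for the Laplacian satisfy the $W^{2,r}$ estimate for $r_0'\le r\le r_0$.

In particular, $GF:=\nabla\Delta_D^{-1}F$ belongs to $X_r$, and $\|\nabla GF\|_r\lesssim\|F\|_r$ uniformly for $r\in[2,r_0]$. The field $GF$ has divergence $F$, has zero curl, and is orthogonal to all divergence-free fields. Let $P$ be the $L^2$ projection onto the divergence-free fields. Matrices carry the Frobenius norm.

**Lemma 6.5** (The Helmholtz projection). *For $v\in X_2$,*
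$$\|v\|\lesssim\|\nabla v\|,\qquad \|\nabla v\|^2=\|\operatorname{div}v\|^2+\|\operatorname{curl}v\|^2. \tag{6.4}$$
*For $r\in[2,r_0]$, the projection $P$ maps $X_r$ into itself and preserves the curl. There is $C_H>0$, independent of $r$, with*
$$\|\nabla Pv\|_r\le e^{C_H(r-2)}\|\nabla v\|_r. \tag{6.5}$$

*Proof.* The only constant field in $X_2$ is zero, which gives the first inequality. The two sides of the identity differ by $2\int_\gamma\det\nabla v$. For smooth fields vanishing near the corners, this is the integral over $\partial\gamma$ of $v_1\,dv_2-v_2\,dv_1$. It vanishes because $v$ has a fixed direction on each side. Such fields are dense in $X_2$, since points have zero capacity.

For $\omega\in L^2(\gamma)$, let $\psi$ solve the homogeneous Neumann problem with $\Delta\psi$ equal to $\omega$ minus its mean. Put $U\omega=\nabla\nabla^\perp\psi$. Then $\nabla^\perp\psi\in X_2$, and (6.4) shows that $U$ has norm at most one on $L^2$.

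Let $v\in X_2$. Its curl has mean zero, and $Pv=\nabla^\perp\psi$ for $\omega=\operatorname{curl}v$. Polarizing (6.4) gives $U^*\nabla v=\operatorname{curl}v$. Therefore $\nabla Pv=UU^*\nabla v$.

The operator $UU^*$ acts on all matrix fields and has norm at most one on $L^2$. It is bounded on $L^{r_0}$, because $U$ is bounded on $L^{r_0}$ and $L^{r_0'}$. The Riesz–Thorin theorem gives (6.5). ∎

*Proof of Theorem 6.1(b).* We may assume $r\le\min\{r_0,32/15\}$, so that $1-2/r\le1/16$. Let $R=L/(2\beta)$ and
$$\xi_R(v)=\begin{cases}\beta|v|v,&|v|\le R,\\ \beta(2R-R^2/|v|)\,v,&|v|>R.\end{cases}$$
This law is $C^1$, with symmetric Jacobian satisfying
$$0\le\xi_R'\le LI,\qquad \operatorname{tr}\xi_R'(v)\le3\beta|v| .$$
Let $(u^k,\lambda^k)$ be the iterates for $\xi_R$. We shall show that the truncation is never active.

An inverse inequality on each element gives
$$\|z\|_\infty\lesssim\|v\|_\infty+h^{-1}\|z-v\|\qquad(z\in V,\ v\in L^\infty(\gamma)^2). \tag{6.6}$$
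Hence $\|u^0\|_\infty\lesssim1$. Comparison with $\Pi v^0$ similarly gives $\|\operatorname{div}u^0\|\lesssim1$.

*Step 1: the divergence.* Put $F^k=\operatorname{div}u^k$ for $k\ge1$. We claim that
$$\|u^k\|+\|\lambda^k\|+L^{-1}|\lambda^k|_1\lesssim1,\qquad \|F^k\|_r\lesssim L^{1/16}. \tag{6.7}$$

For ItLDD, let $\delta^k=(\delta_u^k,\delta_\lambda^k)$ be the $k$th increment. The pair $\delta^1$ solves the linear system in (4.1), with the initial residuals of (3.3) as right-hand sides. These residuals are bounded in $L^2$ by the hypotheses.

Testing with $\delta^1$ and using $L_p\asymp L$ gives $\|\delta_u^1\|+\|\delta_\lambda^1\|\lesssim L^{-1}$. The first equation then gives $|\delta_\lambda^1|_1\lesssim1$. By (6.2) and Theorem 5.4,
$$E(\delta^k)\lesssim\rho^{k-1}L^{-1/2}.$$
Summation yields $E(u^k,\lambda^k)\lesssim L^{1/2}$, which is the first claim. We also obtain $\|L_p\delta_\lambda^k\|\lesssim1$ and $|L_p\delta_\lambda^k|_1\lesssim L$. The second claim follows from Lemma 6.4 and
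$$F^k=f-\tau^{-1}\lambda^k-S\lambda^{k-1}-L_p\delta_\lambda^k .$$

For MoLDD, let $J$ be the functional (3.4) for $\xi_R$. The iterate $u^k$ minimizes the functional obtained by replacing $\Phi$ with its tangent at $u^{k-1}$ plus $\frac L2|v-u^{k-1}|^2$. This is a majorant of $J$ that touches it at $u^{k-1}$. Hence $J(u^k)\le J(u^0)\lesssim1$, which bounds $\|u^k\|+\|\lambda^k\|$. The first equation in (4.1) gives $|\lambda^k|_1\lesssim L$. Lemma 6.4 applies again to $F^k=f-(\tau^{-1}+S)\lambda^k$.

*Step 2: a comparison sequence.* Put $y(v)=Lv-\xi_R(v)$. This map is $L$-Lipschitz and multiplies $v$ by a scalar, so it preserves $X_r$. Starting from $v^0$, define
$$v^k=\frac{Py(v^{k-1})}{L+c_\gamma}+GF^k\in X_r .$$
With $F^0:=\operatorname{div}v^0$, we have $\operatorname{div}v^k=F^k$ for all $k\ge0$.

Let $s=2+c_\gamma/(4C_HL)$. For large $L$ we have $s\le r$ and $qe^{C_H(s-2)}\le1-c/L$. By (6.5) and (6.7),
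$$\|\nabla v^k\|_s\le(1-c/L)\|\nabla v^{k-1}\|_s+CL^{1/16}.$$
Consequently,
$$\sup_k\|\nabla v^k\|_s\lesssim L^2. \tag{6.8}$$

*Step 3: a sharper $H^1$ bound.* Abbreviate $v=v^{k-1}$, $F=F^{k-1}$ and $D=\xi_R'(v)$. Since $0\le D\le LI$,
$$
\begin{aligned}
\|\nabla y(v)\|^2&\le L^2\|\nabla v\|^2-L(D\nabla v,\nabla v),\\
\|\operatorname{div}y(v)\|^2&\ge L^2\|F\|^2-2L(D\nabla v,FI).
\end{aligned}
$$
Subtract these inequalities and apply (6.4) to $y(v)$ and $v$. Positivity of $D$ gives
$$2(D\nabla v,FI)-(D\nabla v,\nabla v)\le\int_\gamma F^2\operatorname{tr}D .$$
It follows that
$$\|\operatorname{curl}v^k\|^2\le q^2\|\operatorname{curl}v^{k-1}\|^2+\frac{3\beta}{L}\int_\gamma|v^{k-1}|\,|F^{k-1}|^2 .$$

Let $Y=\sup_k\|\nabla v^k\|$, which is finite by (6.8). By the Hölder and Sobolev inequalities and (6.7), the integral is at most $CYL^{1/8}$. Since $1-q^2\asymp L^{-1}$, summing the recursion and using (6.4) gives $Y^2\lesssim L^{1/8}+YL^{1/8}$. Thus
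$$Y\lesssim L^{1/8}. \tag{6.9}$$

*Step 4: the maximum norm of $v^k$.* On the convex set $\gamma$, the potential estimate [4, Lemma 7.16] gives
$$|v(x)|\lesssim\|v\|+\int_\gamma\frac{|\nabla v(x')|}{|x-x'|}\,dx' .$$
Split the integral at $|x-x'|=t<1$ and apply Hölder's inequality to both parts:
$$\|v^k\|_\infty\lesssim Y(1+|\log t|)^{1/2}+(s-2)^{-1}t^{1-2/s}\|\nabla v^k\|_s .$$
Choose $t=\exp(-L^{5/4})$. By (6.8), the second term is at most $CL^3\exp(-cL^{1/4})$. By (6.9), we conclude that $\|v^k\|_\infty\lesssim L^{3/4}$.

*Step 5: return to the discrete iterates.* Let $P_h$ be the $L^2$ projection onto the divergence-free subspace of $V$. Testing (4.1) and the definition of $v^k$ with this subspace gives
$$\|P_h(u^k-v^k)\|\le q\|u^{k-1}-v^{k-1}\| .$$
For $k\ge1$, the field $u^k-\Pi v^k$ is divergence free. Hence
$$\|(I-P_h)(u^k-v^k)\|\le\|\Pi v^k-v^k\|\lesssim hY .$$
By orthogonality,
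$$\|u^k-v^k\|^2\le q^2\|u^{k-1}-v^{k-1}\|^2+Ch^2Y^2 .$$
This gives $\|u^k-v^k\|\lesssim h(1+L^{1/2}Y)\lesssim hL^{5/8}$. By (6.6) and Step 4, $\|u^k\|_\infty\lesssim L^{3/4}$.

For large $L$ this bound is smaller than $R=L/(2\beta)$. The iterates are therefore those of the untruncated scheme. They converge by Theorem 5.4, and their limit solves (3.3) with Forchheimer's law. The limit inherits the first bound in (6.7), so $E(u^0-u,\lambda^0-\lambda)\lesssim L^{1/2}$. Theorem 5.4 and (6.2) now give (6.1). ∎

### 6.3. Failure for square-integrable data

In Theorem 6.1(b) the solution is a stable fixed point, because the iteration agrees near it with a contraction. This conclusion is false for $r=2$.

**Proposition 6.6** (No mesh-independent parameters for $r=2$). *Let $d=3$ and $\alpha<\infty$, let the fracture be homogeneous, and consider quasi-uniform meshes with $h\to0$. There are right-hand sides $f_h$, bounded in $L^2(\gamma)$, with the following property. For any fixed $L_u,L_p\ge0$ and all small $h$, the Jacobian of either iteration at the solution has an eigenvalue less than $-1$.*

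*Proof.* Assume $0\in\gamma$. Let $\hat\lambda$ be $x_1\log\log(1/|x|)$ times a smooth cut-off near the origin. Then $\hat\lambda\in H^2(\gamma)\cap H_0^1(\gamma)$, and $|\nabla\hat\lambda(x)|\to\infty$ as $x\to0$. Define $\hat u$ by
$$c_\gamma\hat u+\xi(\hat u)=-\nabla\hat\lambda .$$
The inverse of $c_\gamma I+\xi$ is Lipschitz, so $\hat u\in H^1(\gamma)^2$. Also $|\hat u(x)|\to\infty$ as $x\to0$.

Set $f_h=Q\operatorname{div}\hat u+(\tau^{-1}+S)Q\hat\lambda$, which is bounded in $L^2$. Let $(u_h,\lambda_h)$ solve (3.3). Then
$$\operatorname{div}(u_h-\Pi\hat u)=-(\tau^{-1}+S)(\lambda_h-Q\hat\lambda).$$
Testing the difference of the flow laws with $u_h-\Pi\hat u$ and using monotonicity gives
$$c_\gamma\|u_h-\Pi\hat u\|\le c_\gamma\|\hat u-\Pi\hat u\|+\|\xi(\hat u)-\xi(\Pi\hat u)\| .$$
Since $\Pi\hat u\to\hat u$ in $L^4$, we obtain $u_h\to\hat u$ in $L^2$.

For $t\in[0,1]$, consider the quadratic form on $V\times M$
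$$\mathcal B_t(e,\varepsilon)=\|e\|_A^2+t\big((L_u-\xi'(u_h))e,e\big)-2(\operatorname{div}e,\varepsilon)-\big((\tau^{-1}+\mathcal L+t(\mathcal L-S))\varepsilon,\varepsilon\big).$$
For $t>0$, it is degenerate exactly when $-1/t$ is an eigenvalue of the Jacobian. The form $\mathcal B_0$ has $\dim V$ positive and $\dim M$ negative eigenvalues. It therefore suffices to find a subspace of dimension greater than $\dim M$ on which $\mathcal B_1$ is negative definite.

Let $b=c_\gamma+2L_u$ and $\omega_h=\{\beta|u_h|\ge2b\}$. Let $z\in V$ be divergence free. Define $g\in V$ by $2b(g,v)=(\operatorname{div}v,\varepsilon)$ for all $v\in V$, and take $e=z+g$. Since $\xi'(u_h)\ge\beta|u_h|I$, the expression $(b-\xi'(u_h))e\cdot e$ is at most
$$-\tfrac b2|z|^2+b|g|^2\ \text{ on }\omega_h,\qquad 2b|z|^2+2b|g|^2\ \text{ elsewhere}.$$
Using $2b\|g\|=|\varepsilon|_1$ and $S\le2\alpha$, we get
$$\mathcal B_1(z+g,\varepsilon)\le-\tfrac b2\|z\|^2+\tfrac{5b}2\|z\|_{\gamma\setminus\omega_h}^2-\tfrac1{2b}|\varepsilon|_1^2+2\alpha\|\varepsilon\|^2. \tag{6.10}$$

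Require $\varepsilon_c$ to be orthogonal to the first $j$ Dirichlet eigenfunctions of $\gamma$. By Lemma 5.1, we can fix $j$ so that $2\alpha\|\varepsilon\|^2\le|\varepsilon|_1^2/(4b)$ for all such $\varepsilon$ and all small $h$. These $\varepsilon$ form a subspace of codimension at most $j$.

Choose a disc $\omega\subset\gamma$ on which $\beta|\hat u|\ge3b$. Then $|\omega\setminus\omega_h|\to0$. Take $j+1$ non-zero smooth functions with disjoint compact supports in $\omega$, and apply $\nabla^\perp$ to their nodal interpolants. The resulting fields lie in $V$, are divergence free, and converge uniformly. For small $h$, every $z$ in their span satisfies $\|z\|_{\gamma\setminus\omega_h}^2\le\|z\|^2/10$.

By (6.10), $\mathcal B_1$ is negative definite on the corresponding pairs $(z+g,\varepsilon)$. These form a space of dimension at least $\dim M+1$. ∎

## 7. Conclusions

For Lipschitz laws, ItLDD converges with a stabilization and a rate that are independent of the mesh size, the Robin coefficient and the time step. For a homogeneous fracture, we have found its exact threshold and worst-case rate, and the order of the best possible rate. For Forchheimer's law, both schemes converge at a mesh-independent rate without truncation or an assumed flux bound, under the hypotheses of Theorem 6.1.

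The Forchheimer result is less uniform than the Lipschitz one. Its constants may depend on the time step, and in three dimensions on $\alpha$. We do not know whether the dependence on $\alpha$ can be removed, or how far convexity and homogeneity of the fracture can be relaxed. The condition $r>2$ cannot be weakened to $r=2$.
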